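\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{\noindent{\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ck}{{\mathfrak k}}
\newcommand{\cC}{{\cal C}}
\newcommand{\sys}{{\cal S}}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\dl}{\varinjlim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\id}{id}

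\begin{document}
\begin{center}
{\Large\bf Direct Limit Lie Groups via\\[1mm]
Coordinates of the Second Kind}\vspace{3mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We give a short proof of Gl\"ockner's theorem that countable direct
systems of finite-dimensional Lie groups have direct limits among Lie
groups modelled on locally convex spaces. A chart is written down as an
ordered product, and is justified by the inverse function theorem and
compactness. One argument covers the smooth, real analytic and complex
cases, as well as local fields. We also obtain regularity in Milnor's
sense without using complexifications.

\section*{Introduction}
Let $G_1\sub G_2\sub\cdots$ be finite-dimensional real or complex Lie
groups whose inclusion maps are analytic homomorphisms, and put
$\g_n:=L(G_n)$. The main theorem of Gl\"ockner's paper
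\cite[Thm.\,4.3]{FUN} makes $G:=\bigcup_nG_n$ a Lie group with Lie
algebra $\g:=\bigcup_n\g_n$, and identifies it as the direct limit in
a long list of categories. It also allows non-injective bonding maps
and local ground fields. Our aim is an elementary proof of all parts
of this theorem (Theorem~\ref{main} below).\\[3mm]
{\bf Earlier constructions.}
Natarajan, Rodr\'{\i}guez-Carrington and Wolf \cite{NRW} used
$\exp\colon\g\to G$ as a chart, under a growth condition. In general
this map is not locally injective at~$0$ \cite[Example~5.5]{DIR}.
Gl\"ockner therefore first constructed direct limits of
\emph{manifolds}, in \cite{DIR} for strict systems and in \cite{FUN}
in general. This construction is the one sketched in the survey
\cite{SUR}; the monograph \cite{GaN} likewise treats ascending unions
of manifolds (Chapter~4) ahead of direct limit groups (Chapter~12).
The difficult step is to extend a chart from one manifold to the next.
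In \cite[\S2]{FUN}, the smooth case rests on tubular neighbourhoods and
the triviality of bundles over contractible bases. The real analytic
case needs, in addition, Grauert's embedding theorem and a theorem of
Tognoli on analytic bundles. The complex case uses Royden's extension
theorem, and local fields require a fourth argument.\\[3mm]
{\bf A product chart.}
For groups, none of these tools is needed. Choose vector space
complements $\g_n=\g_{n-1}\oplus F_n$, where $\g_0:=\{0\}$, and set
\begin{equation}\label{second}
\phi(x_1+\cdots+x_n)\,:=\,\exp(x_1)\exp(x_2)\cdots\exp(x_n)
\qquad(x_j\in F_j).
\end{equation}
The restrictions $\g_n\to G_n$ of $\phi$ are analytic, and they extend
one another by definition. Since the left translates of $F_n$ are
transversal to $G_{n-1}$ at \emph{every} point of $G_{n-1}$, the $n$th
factor can be appended without shrinking the domains of the earlier
ones (Lemma~\ref{key}). Hence $\phi$ restricts to a chart, and its
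translates form an atlas (Proposition~\ref{union}). As topological
groups are regular spaces, the inductive construction of bump
functions in \cite[Prop.\,3.6]{FUN} becomes unnecessary too.

In finite dimensions, (\ref{second}) gives the classical coordinates of
the second kind. Charts of this type with finitely many factors were
used in infinite dimensions by Robart \cite{Rob} and by Hofmann and
Neeb \cite{HoN}. Infinite products $V_1V_2\cdots$ of identity
neighbourhoods were used by Tatsuuma, Shimomura and Hirai \cite{TSH} to
describe the topology of~$G$. What we add is the observation that
(\ref{second}) always yields a chart, and can replace the extension
theorems.\\[3mm]
{\bf Scope.}
The proof of the main theorem occupies Sections~1--3 and assumes no
result of \cite{FUN} or \cite{DIR}. For non-injective systems, one
definition in \cite{FUN} needs a small correction
(Remark~\ref{repair}). The last two sections recover its companion
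results: Lie's third theorem for locally finite Lie algebras, and
regularity in Milnor's sense. Our method uses the group multiplication,
so it does not give the results of \cite[\S3]{FUN} on general manifolds.

\section{Definitions and auxiliary facts}
Throughout, $\K$ is $\R$, $\C$ or a (non-archimedean) local field.
Manifolds are Hausdorff.

\begin{numba}\label{classes}
{\bf Classes of maps.}
Let $\F\sub\K$ be a non-discrete closed subfield; then
$[\K:\F]<\infty$. Let $f\colon E\supseteq U\to E'$ be a continuous
($=C^0_\F$) map, where $E,E'$ are Hausdorff topological $\F$-vector
spaces and $U$ is open. As in \cite{BGN}, $f$ is $C^{k+1}_\F$ if
$(f(x+ty)-f(x))/t$ extends to a $C^k_\F$-map $f^{[1]}$ on
$U^{[1]}:=\{(x,y,t)\colon x,\,x+ty\in U\}$. For locally convex spaces,
$C^\infty_\R$ is smoothness as in \cite{Mil}, and $C^\infty_\C$ is
complex analyticity.

We write $c^\infty_\R$, $c^\omega_\R$ and $c^\infty_\C=c^\omega_\C$ for
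the classes of convenient calculus \cite{KaM}. They consist of the maps
preserving smooth curves, both smooth and real analytic curves, and
holomorphic curves, respectively. In finite dimensions these are the
usual notions. On a convenient manifold, smooth real functions are
required to separate points.

\emph{The letter $\cC$ stands for any of the classes $C^\infty_\F$ and,
if $\F\in\{\R,\C\}$, $c^\infty_\F$ and $c^\omega_\F$.}
\end{numba}

\begin{numba}\label{fin}
{\bf Finite-dimensional Lie theory.}
The construction of the chart uses only the inverse function theorem: a
$\cC$-map between finite-dimensional manifolds is a local
$\cC$-diffeomorphism wherever its differential is invertible (see
\cite{IMP} for local fields).

We also recall the following for finite-dimensional Lie groups in
characteristic~$0$ (see \cite[Ch.\,III]{Bou}). Smooth Lie groups and
their homomorphisms are analytic (\cite{ANA} for local fields). Kernels
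are closed Lie subgroups, and injective homomorphisms are immersions.
Quotients by closed normal Lie subgroups are Lie groups, and the
quotient maps have analytic local sections. Over $\R$, every closed
subgroup is a Lie subgroup; over $\C$, a closed subgroup is a complex
Lie subgroup if its Lie algebra is a complex subspace. Over a local
field, there is a torsion-free compact open subgroup.
\end{numba}

\begin{numba}
{\bf Regularity.}
The \emph{product integral} of a curve $\gamma$ in $L(G)$ is the
solution $\eta=\eta_\gamma$ of $\eta'\eta^{-1}=\gamma$, $\eta(0)=1$; it
is unique if it exists. Put $\evol(\gamma):=\eta_\gamma(1)$. The group
$G$ is \emph{$c^\infty_\R$-regular} if all smooth curves $\R\to L(G)$
have product integrals and $\evol\colon C^\infty(\R,L(G))\to G$ is
$c^\infty_\R$. For complex groups this is also called
\emph{$c^\omega_\C$-regularity}. For \emph{$c^\omega_\R$-regularity}
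one asks in addition that $\eta_\gamma$ be real analytic whenever
$\gamma$ is. Regularity \emph{in Milnor's sense} means that $\evol$ is
defined and $C^\infty_\R$ on $C^\infty([0,1],L(G))$.
\end{numba}

\begin{numba}
{\bf The finite topology.}
The \emph{final topology} on an ascending union $\bigcup_nX_n$ of
topological spaces consists of the sets $U$ such that each $U\cap X_n$
is open in~$X_n$. A map on such a set $U$ is continuous if and only if
it is continuous on each $U\cap X_n$.

Let $E=\bigoplus_{n\in\N}F_n$, with finite-dimensional normed
$\K$-vector spaces $F_n$, and $E_n:=F_1\oplus\cdots\oplus F_n$. The
final topology on $E=\bigcup_nE_n$ is called the \emph{finite
topology}. It is independent of the decomposition, because each
finite-dimensional subspace lies in some~$E_n$. We write $\K^s$ for
this space, where $s=\dim E\le\infty$. A \emph{ball} will be a closed
ball of positive radius about~$0$; balls in $F_n$ are compact. A
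\emph{box} is a set $\bigoplus_nB_n\sub E$ with balls $B_n\sub F_n$.
\end{numba}

The next lemma is well known (cf.\ \cite[1.7--1.9]{FUN}); we include the
usual proof.

\begin{la}\label{calc}
\begin{itemize}
\item[\rm(a)] $E$ is a Hausdorff locally convex space, and the boxes
form a basis of $0$-neighbourhoods. A product of two such spaces
carries the finite topology.
\item[\rm(b)] Every bounded set, in particular every compact set, lies
in some~$E_n$. If $\K\in\{\R,\C\}$, then $E$ is convenient and its
$c^\infty$-topology is the finite topology.
\item[\rm(c)] A map $f$ from an open set $U\sub E$ to a $\cC$-manifold
is $\cC$ if and only if each $f_n:=f|_{U\cap E_n}$ is~$\cC$.
\end{itemize}
\end{la}
\begin{proof}
(a) Translations are homeomorphisms, and a box contains the open set
$\bigoplus_nB_n^0$, where $B_n^0$ is the interior. If $U\ni0$ is open,
compactness lets us choose balls successively so that
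$B_1\times\cdots\times B_n\sub U$ for all~$n$. So the boxes form a
basis. The other claims follow, since boxes are absorbing and absolutely
convex, and products of boxes are boxes.

(b) Suppose that, for infinitely many $n$, a set has an element whose
$n$th component has norm $r_n>0$. Then a box with radii $r_n/n$ at these
places does not absorb the set. This proves the first claim, which
implies that $E$ is sequentially complete. Finally, a $c^\infty$-open
set has open intersection with each $E_n$, and so is open.

(c) Let all $f_n$ be $\cC$. We may take $\F=\K$ and, as $f$ is
continuous, assume that the target is a vector space. We prove the
assertion for $C^k_\K$ by induction on $k$, for all $E$ at once; the
case $k=0$ is clear. If the $f_n$ are $C^{k+1}_\K$, then the maps
$f_n^{[1]}$ agree for $t\ne0$, hence on their common domains. They
combine to a map on the open set $U^{[1]}\sub E\times E\times\K$, which
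is $C^k_\K$ by (a) and induction. Thus $f$ is $C^{k+1}_\K$. For the
convenient classes, note that by (b) a smooth, real analytic or
holomorphic curve in $U$ is locally such a curve in one of the
complemented subspaces~$E_n$. The converse is clear.
\end{proof}

\section{Product charts on ascending unions}\label{secchart}
In this section, $G_1\sub G_2\sub\cdots$ are finite-dimensional
$C^\infty_\K$-Lie groups whose inclusion maps are homomorphisms and
$C^\infty_\K$-immersions. Put $G_0:=\{1\}$ and $\g_n:=L(G_n)$. Give
$G:=\bigcup_nG_n$ the final topology and $\g:=\bigcup_n\g_n$ the finite
topology.

Choose normed complements $F_n$ with $\g_n=\g_{n-1}\oplus F_n$. If
$\K\in\{\R,\C\}$, let $\psi_n:=\exp_{G_n}|_{F_n}$. Over a local field,
use instead of $\exp_{G_n}$ any local parametrization of $G_n$ by $\g_n$
which takes $0$ to $1$ and has differential $\id$ there. In all cases,
$\psi_n$ is a $\cC$-map from an open $0$-neighbourhood of $F_n$ to
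$G_n$, with $\psi_n(0)=1$ and $T_0\psi_n(v)=v$. On the product of the
first $n$ of these neighbourhoods, which is open in $\g_n$, define
\[
\phi_n(x_1,\ldots,x_n)\,:=\,\psi_1(x_1)\cdots\psi_n(x_n)\,\in\,G_n .
\]
Then $\phi_n$ is $\cC$, it extends $\phi_{n-1}$, and $T_0\phi_n=\id$.

\begin{la}[Chart Lemma]\label{key}
There are balls $B_n\sub F_n$ such that, for each $n$, the map $\phi_n$
is defined and injective on $C_n:=B_1\times\cdots\times B_n$ and is a
local diffeomorphism into $G_n$ at each point of~$C_n$.
\end{la}
\begin{proof}
Start with $C_0:=\{0\}$ and $\phi_0(0):=1$, and suppose that $C_{n-1}$
has been found. We have $\phi_n(x,y)=\phi_{n-1}(x)\psi_n(y)$. Let
$x\in C_{n-1}$ and $g:=\phi_{n-1}(x)$. Translating tangent vectors on
the left by $g^{-1}$, we get
\[
g^{-1}\cdot T_{(x,0)}\phi_n(u,v)\;=\;g^{-1}\cdot T_x\phi_{n-1}(u)\,+\,v
\qquad(u\in\g_{n-1},\;v\in F_n).
\]
Since $g\in G_{n-1}$, the first summand defines a linear automorphism of
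$\g_{n-1}$, by the inductive hypothesis. So $T_{(x,0)}\phi_n$ is
invertible. The open set of points at which $\phi_n$ is a local
diffeomorphism therefore contains the compact set $C_{n-1}\times\{0\}$,
and hence contains $C_{n-1}\times B$ for all small balls $B\sub F_n$.

Suppose $\phi_n$ is injective on none of these sets. Then there are
points $p_k\ne q_k$ in $C_{n-1}\times F_n$ with
$\phi_n(p_k)=\phi_n(q_k)$, whose $F_n$-components tend to~$0$. Along a
subsequence, $p_k\to(p,0)$ and $q_k\to(q,0)$ with $p,q\in C_{n-1}$.
Then $\phi_{n-1}(p)=\phi_{n-1}(q)$, so $p=q$. This contradicts the
injectivity of $\phi_n$ near $(p,0)$. Hence a small ball $B_n$ will do.
\end{proof}

Let $P_n:=B_1^0\times\cdots\times B_n^0$. By the lemma, $\phi_n$
restricts to a $\cC$-diffeomorphism of $P_n$ onto an open set
$Q_n\sub G_n$. These restrictions combine to a bijection
\[
\phi\colon\;P:=\textstyle\bigcup_nP_n\;\to\;Q:=\bigcup_nQ_n ,
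\]
and $P$ is open in $\g$ because $P\cap\g_n=P_n$. For $g\in G$, define
$\phi^g\colon P\to gQ$, $x\mapsto g\phi(x)$.

\begin{prop}\label{union}
For every class $\cC$, the charts $\phi^g$ make $G$ a $\cC$-Lie group.
Moreover:
\begin{itemize}
\item[\rm(a)] A map $f$ from $G$ to a $\cC$-manifold is $\cC$ if and
only if each $f|_{G_n}$ is~$\cC$.
\item[\rm(b)] $L(G)=\g$, and $G_n\to G$ induces the inclusion
$\g_n\to\g$.
\item[\rm(c)] If $\K\in\{\R,\C\}$, then $G$ is smoothly paracompact and
$c^\omega_\K$-regular.
\end{itemize}
\end{prop}
\begin{proof}
{\em The charts.} For all $g\in G$ and $n\in\N$,
\begin{equation}\label{trace}
\mbox{$gQ\cap G_n$ is open in $G_n$, and
$(\phi^g)^{-1}\colon gQ\cap G_n\to\g$ is $\cC$.}
\end{equation}
Indeed, $gQ\cap G_n$ is the union of the open subsets $gQ_m\cap G_n$ of
$G_n$, where $m\ge n$ and $g\in G_m$. On such a subset, $(\phi^g)^{-1}$
is the $\cC$-map $h\mapsto(\phi_m|_{P_m})^{-1}(g^{-1}h)$. By
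(\ref{trace}), $gQ$ is open in $G$ and $(\phi^g)^{-1}$ is continuous.
Also $\phi^g$ is continuous, being so on each~$P_n$.

{\em Chart changes and group operations.} Let $a,b\in G$, and let $f$ be
either of the maps
\[
\phi^a\colon P\to G,\qquad\quad
P\times P\to G,\;\;(x,y)\mapsto\phi^a(x)\,\phi^b(y)^{-1}.
\]
For large $n$, it restricts to a $\cC$-map from $P_n$, resp.,
$P_n\times P_n$, into~$G_n$. Hence $f$ is continuous, and
$(\phi^g)^{-1}\circ f$ is $\cC$ on the open set $f^{-1}(gQ)$, by
(\ref{trace}) and Lemma~\ref{calc}. So the charts are compatible, and
division $G\times G\to G$ is continuous and~$\cC$. In particular $G$ is
a topological group, which is Hausdorff because $\{1\}$ is closed. The
separation of points by smooth functions, required for the convenient
classes, follows from the bump functions below.

(a) By (\ref{trace}), the inclusions $G_n\to G$ are $\cC$. Conversely,
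if all $f|_{G_n}$ are $\cC$, then $f\circ\phi^g$ is $\cC$ on each $P_n$,
and hence on $P$ by Lemma~\ref{calc}\,(c).

(b) Identify $\g$ with $L(G)$ by $T_0\phi$. As $T_0\phi_n=\id$, the
homomorphism $G_n\to G$ induces the inclusion $\g_n\to\g$. So the
bracket of $L(G)$ extends that of each~$\g_n$.

(c) {\em Bump functions.} Let $U\sub Q$ be an open identity
neighbourhood. As $G$ is a topological group, $U$ contains a closed
identity neighbourhood~$A$. Choose a box
$\bigoplus_nD_n\sub\phi^{-1}(A)$ and smooth functions
$b_n\colon F_n\to[0,1]$ which are $1$ near $0$ and vanish off~$D_n$.
The function $b(x):=\prod_nb_n(x_n)$ is a finite product on each
$\g_n$, hence smooth, and it is $1$ on a box. Extended by zero,
$b\circ\phi^{-1}$ is smooth on $Q$ and on $G\setminus A$, and so on~$G$.
It is $1$ near the identity and has support in~$U$.

{\em Partitions of unity.} The subgroup generated by $Q$ is open and
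$\sigma$-compact, so its cosets are open Lindel\"of spaces. Given an
open cover of a coset, we thus find translated bump functions
$f_1,f_2,\ldots$, each supported in a member of the cover, such that the
interiors of the sets $\{f_k=1\}$ cover the coset. The functions
$f_k\prod_{j<k}(1-f_j)$ form a locally finite smooth partition of unity
subordinate to the cover.

{\em Regularity} (as in \cite[Thm.\,47.8]{KaM}). On a bounded interval,
a smooth curve $\gamma\colon\R\to\g$ lies in some $\g_n$, by
Lemma~\ref{calc}\,(b), and so has a product integral in~$G_n$. By
uniqueness these combine to $\eta_\gamma\colon\R\to G$, which is real
analytic if $\gamma$ is. A smooth curve $u\mapsto\gamma_u$ in
$C^\infty(\R,\g)$ is the same as a smooth map $\R^2\to\g$
\cite[Thm.\,3.12]{KaM}, and this maps each bounded square into
some~$\g_n$. Hence $u\mapsto\evol(\gamma_u)$ is smooth, since solutions
of differential equations in $G_n$ depend smoothly on parameters.
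\end{proof}

\section{Direct limits of countable systems of Lie groups}
Consider now finite-dimensional $C^\infty_\K$-Lie groups and
$C^\infty_\K$-homomorphisms $\lambda_{i,j}\colon G_j\to G_i$ forming a
direct system $\sys$ over a countable directed set~$I$. In positive
characteristic, the $\lambda_{i,j}$ are required to be injective
immersions, as in \cite{FUN}. We reduce this situation to that of
Section~\ref{secchart}.

Let $(\Gamma,(\iota_j)_{j\in I})$ be the direct limit of the abstract
groups, and $K_j:=\ker\iota_j=\bigcup_{i\ge j}\ker\lambda_{i,j}$. Call
a normal subgroup $M$ of $\Gamma$ \emph{admissible} if each
$\iota_j^{-1}(M)$ is a closed $\K$-Lie subgroup of~$G_j$.

\begin{la}
There is a smallest admissible subgroup $N$. Over a local field,
$N=\{1\}$.
\end{la}
\begin{proof}
Over $\R$ or $\C$, an intersection of closed $\K$-Lie subgroups of $G_j$
is closed, and its Lie algebra is an intersection of $\K$-subspaces. So
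the intersection of all admissible subgroups (one of which is $\Gamma$)
is admissible. In positive characteristic, $K_j=\{1\}$.

In the remaining case, fix $j$ and choose $i\ge j$ such that
$H:=\ker\lambda_{i,j}$ has maximal dimension. For $k\ge i$, the subgroup
$(\ker\lambda_{k,j})/H$ of $G_j/H$ is discrete. It therefore meets a
fixed torsion-free compact open subgroup trivially. So the union
$K_j/H$ is discrete, and $K_j$ is a closed Lie subgroup.
\end{proof}

\noindent{\bf The injective quotient system.}
Put $N_j:=\iota_j^{-1}(N)$, and let
$q_j\colon G_j\to\wb G_j:=G_j/N_j$ be the quotient map. The Lie groups
$\wb G_j$ form a direct system $\wb\sys$. As they all inject into
$\Gamma/N$, the bonding maps are injective. They are immersions by
{\bf\ref{fin}} or by hypothesis.

\begin{rem}\label{repair}
In the arXiv version of \cite{FUN}, one divides instead by the smallest
closed $\K$-Lie subgroup $N_j'\supseteq K_j$, and the resulting system
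is stated to be injective. Whenever it is,
$\bigcup_j\iota_j(N_j')$ is admissible with preimages $N_j'\sub N_j$.
Then $N_j'=N_j$, and the two definitions agree. But injectivity can
fail. With $\T$ the circle group, take $G_n=\T^{2n}\times\R$ and the
bonding maps $(z,t)\mapsto(z^2,e^{it},e^{i\sqrt2t},0)$. Here
$N_n'=\wb{K_n}=\T^{2n}\times\{0\}$, and the induced maps $\R\to\R$ are
zero. For this reason we choose all $N_j$ simultaneously.
\end{rem}

With $\cC$ ranging over the classes in {\bf\ref{classes}}, the following
statement comprises parts (a)--(f) of \cite[Thm.\,4.3]{FUN}.

\begin{thm}\label{main}
Let $s:=\sup_i\dim_\K\wb G_i$. The group $G:=\Gamma/N$ has an atlas
modelled on $\K^s$ which makes it a $\cC$-Lie group for every
class~$\cC$. The natural maps $\wb\lambda_i\colon\wb G_i\to G$ and
$\lambda_i:=\wb\lambda_i\circ q_i$ have the following properties.
\begin{itemize}
\item[\rm(a)] $(G,(\wb\lambda_i))=\dl\wb\sys$ as a $\cC$-Lie group,
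$\cC$-manifold, topological group, topological space, group and set.
\item[\rm(b)] The maps $L(\wb\lambda_i)$ are injective. They make $L(G)$
the direct limit of the $L(\wb G_i)$ as a locally convex space,
topological vector space, topological Lie algebra, Lie algebra,
$\cC$-manifold, topological space and set.
\item[\rm(c)] Suppose that $\K\ne\C$, or that $N_j=\wb{K_j}$ for
all~$j$. Then $(G,(\lambda_i))=\dl\sys$ as a $\cC$-Lie group,
$\cC$-manifold, Hausdorff group and Hausdorff space.
\item[\rm(d)] For $\K=\C$, we always have $(G,(\lambda_i))=\dl\sys$
among $C^\infty_\C$-Lie groups modelled on locally convex spaces, among
$c^\infty_\C$-Lie groups, and in the two corresponding categories of
manifolds.
\item[\rm(e)] For $\K\in\{\R,\C\}$, the group $G$ is smoothly
paracompact, $c^\infty_\R$-regular and $c^\omega_\K$-regular.
\end{itemize}
\end{thm}
\begin{proof}
(a), (b) and (e). Along a cofinal sequence in $I$, the $\wb G_i$ form an
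ascending sequence with union~$G$. Proposition~\ref{union} provides the
atlas and (e), and shows that $L(G)=\bigcup_iL(\wb G_i)\cong\K^s$. A
cone over $\wb\sys$ defines a unique map on the union~$G$. This map is a
homomorphism, continuous, or $\cC$ as soon as its restrictions are, by
the choice of topology and Proposition~\ref{union}\,(a). This proves
(a). The same reasoning, with Lemma~\ref{calc}, proves (b).

(c) and (d). Let $(f_j\colon G_j\to Y)_{j\in I}$ be a cone over $\sys$
in one of the categories named. It suffices to show that each $f_j$
factors through $q_j$ as a map of sets. The induced maps are then
morphisms, since $q_j$ has local sections, and (a) applies.

Let $f\colon\Gamma\to Y$ be the map with $f\circ\iota_j=f_j$ for
all~$j$. Then
\[
M:=\{g\in\Gamma\colon f(agb)=f(ab)\mbox{ for all }a,b\in\Gamma\}
\]
is a normal subgroup, and $f$ is constant on its cosets. So we need only
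prove $N\sub M$. For fixed $a,b$, the map $g\mapsto f(a\iota_j(g)b)$ on
$G_j$ has the form $g\mapsto f_i(a'\lambda_{i,j}(g)b')$ for some
$i\ge j$ and $a',b'\in G_i$. It is therefore continuous, and holomorphic
in case (d). As $Y$ is Hausdorff, $M_j:=\iota_j^{-1}(M)$ is closed. If
$\K=\R$, this makes $M$ admissible. In the other cases of (c), it gives
$N_j=\wb{K_j}\sub M_j$.

In case (d), let $v\in L(M_j)$. The holomorphic map
$h\colon\C\to Y$, $z\mapsto f(a\,\iota_j(\exp zv)\,b)$ has the value
$y:=f(ab)$ on~$\R$. Near any accumulation point of $h^{-1}(y)$ we have
$h=y$: compose with a chart and with continuous linear functionals,
which separate points, and use the identity theorem. These accumulation
points thus form a non-empty open and closed set, whence $h=y$ on~$\C$.
Since $a,b$ were arbitrary, $\exp(\C v)\sub M_j$. So $L(M_j)$ is a
complex subspace, and $M$ is admissible.
\end{proof}

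\section{Enlargibility of locally finite Lie algebras}
For completeness we deduce \cite[Thm.\,5.1]{FUN}, by a condensed form of
the argument given there.

\begin{thm}
Let $\K\in\{\R,\C\}$, and let $\g$ be the union of finite-dimensional
$\K$-Lie algebras $\g_1\sub\g_2\sub\cdots$, with the finite topology.
Then $\g\cong L(G)$ for a group $G$ as in Theorem~{\rm\ref{main}}.
\end{thm}
\begin{proof}
The simply connected groups $G_n$ with $L(G_n)=\g_n$ form a direct
system. Its bonding maps have discrete, hence central, kernels. So
$\wb{K_n}$ is central, and its real Lie algebra $\ck_n$ is central
in~$\g_n$. Connected normal Lie subgroups of a simply connected Lie
group are simply connected \cite[\S3.18]{Var}; hence $\exp_{G_n}$ is
injective on~$\ck_n$. Also $\ck_n\sub\ck_m$ for $m\ge n$, since
$\lambda_{m,n}(K_n)\sub K_m$.

If $x\in\ck_n$ and $\exp_{G_n}x\in K_n$, then $\exp_{G_m}x=1$ for some
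$m\ge n$, and so $x=0$. Thus the dense subgroup $K_n$ of $\wb{K_n}$
meets the open subgroup $\exp\ck_n$ trivially. It follows that
$\ck_n=\{0\}$ and that $K_n$ is discrete. Therefore $N_n=K_n$ and
$L(\wb G_n)=\g_n$. Now apply Theorem~\ref{main}\,(b).
\end{proof}

\section{Regularity in Milnor's sense}
For $k\ge1$, the next result is \cite[Thm.\,8.1]{FUN}, where it is
proved by estimates in charts and passage to a universal
complexification. The case $k=0$ is known as well (see \cite{SEM},
\cite{MEA}). The idea of deducing smoothness of $\evol$ from its
continuity, as in Step~3, is taken from \cite[\S7]{SEM}.

\begin{thm}
Let $G$ be as in Theorem~{\rm\ref{main}}, with $\K\in\{\R,\C\}$, and let
$k\in\N_0\cup\{\infty\}$. Each $C^k$-curve $[0,1]\to L(G)$ has a product
integral of class $C^{k+1}$, and $\evol\colon C^k([0,1],L(G))\to G$ is
both $C^\infty_\K$ and $c^\omega_\K$.
\end{thm}
\begin{proof}
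We use the notation of Section~\ref{secchart}, and a standard fact on
differential equations in finite dimensions: $\evol$ is a $\K$-analytic
map from the Banach space $C([0,1],\g_n)$ to $G_n$, with differential
$\theta\mapsto\int_0^1\theta(t)\,dt$ at~$0$.

{\bf Step 1:} {\em Existence.} Each $\gamma\in X:=C([0,1],\g)$ lies in
some $\g_n$. So $\eta_\gamma$ exists, and is $C^{k+1}$ if $\gamma$
is~$C^k$. The inclusion $C^k([0,1],\g)\to X$ is continuous and linear,
so it suffices to study $\evol$ on~$X$. With
$\gamma_t(u):=t\gamma(tu)$, the chain and product rules give
\begin{equation}\label{rules}
\eta_\gamma(t)=\evol(\gamma_t),\qquad\quad
\eta_{\gamma+\theta}=\eta_\gamma\cdot\eta_{\Ad(\eta_\gamma)^{-1}\theta}\,.
\end{equation}

{\bf Step 2:} {\em Continuity.} Let $\gamma\in X$, and let $U\sub G$ be
an open identity neighbourhood. Discarding finitely many $G_n$, we may
assume that $\gamma$ lies in~$\g_1$. Starting from $A_0:=\{1\}$, we
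choose compact sets $A_n\sub G_n$ contained in $U$, and balls
$D_n\sub F_n$, such that
\begin{equation}\label{ind}
\eta_{\gamma+\theta}(t)\in\eta_\gamma(t)A_n
\quad\mbox{for all $t$ and all $\theta\in X$ with values in
$D_1\times\cdots\times D_n$.}
\end{equation}
Given $A_{n-1}$, take a compact identity neighbourhood $V\sub G_n$ with
$A_n:=A_{n-1}V\sub U$. By the first formula in (\ref{rules}), there is a
ball $W\sub\g_n$ such that continuous curves in $W$ have their product
integrals in~$V$. Since $S:=\eta_\gamma([0,1])A_{n-1}$ is compact in
$G_n$, there is a ball $D_n$ with $\Ad(S^{-1})D_n\sub W$. Now write
$\theta=\theta'+\theta''$, with $\theta'$ in
$D_1\times\cdots\times D_{n-1}$ and $\theta''$ in~$D_n$. The curve
$\eta_{\gamma+\theta'}$ lies in $S$, so (\ref{rules}) yields
\[
\eta_{\gamma+\theta}(t)\,\in\,\eta_{\gamma+\theta'}(t)\,V
\,\sub\,\eta_\gamma(t)A_{n-1}V .
\]
This proves (\ref{ind}). Hence $\evol(\gamma+\theta)\in\evol(\gamma)U$
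for all $\theta\in X$ with values in the box $\bigoplus_nD_n$, and these
form a $0$-neighbourhood in~$X$.

{\bf Step 3:} {\em Smoothness.} Any two curves $\gamma,\theta\in X$ lie
in a common~$\g_n$. By (\ref{rules}),
\begin{equation}\label{der}
\frac{d}{dz}\Big|_{z=0}\evol(\gamma+z\theta)
\;=\;\evol(\gamma)\cdot\int_0^1\Ad(\evol(\gamma_t))^{-1}\theta(t)\,dt .
\end{equation}
Suppose that $\evol$ is $C^r_\R$, as it is for $r=0$. The pair
$(\gamma_t,\theta(t))$ is continuous in $(t,\gamma,\theta)$ and linear
in $(\gamma,\theta)$. So the integrand has jointly continuous
directional derivatives in $(\gamma,\theta)$ up to order~$r$.
Differentiating under the integral sign, we see that the right-hand
side of (\ref{der}) is a $C^r_\R$-map $X\times X\to TG$. Thus $\evol$ is
$C^{r+1}_\R$, and by induction it is~$C^\infty_\R$.

{\bf Step 4:} {\em Analyticity.} If $\K=\C$, then (\ref{der}) is complex
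linear in~$\theta$. A smooth map with complex linear differentials is
$C^\infty_\C$ \cite[La.\,2.5]{RES}, and hence $c^\omega_\C$. If $\K=\R$,
let $c$ be a real analytic curve in~$X$. For a compact interval $J$, the
set $\{c(u)(t)\colon u\in J,\,t\in[0,1]\}$ is compact, and so lies in
some~$\g_n$. Thus $c$ is locally a real analytic curve in a complemented
subspace $C([0,1],\g_n)$, on which $\evol$ is analytic. Hence $\evol$
is~$c^\omega_\R$.
\end{proof}

\end{document}
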